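# A short proof that nondegenerate line fibrations of $\mathbb R^3$ induce tight contact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison proved that the planes orthogonal to a smooth nondegenerate fibration of $\mathbb R^3$ by oriented lines form a tight contact structure. We give a one-page proof. If $V$ is the unit vector field along the lines, the contact vector field with Hamiltonian $\langle x,V(x)\rangle$ points out of every sphere centred at the origin. Its backward flow therefore shrinks every compact set into a Darboux chart. A short supplement treats degenerate fibrations.

## 1. Introduction

A *line fibration* of $\mathbb R^3$ is given by a smooth unit vector field $V$ whose integral curves are straight lines:
$$
V(x+tV(x))=V(x)\qquad\text{for all }x\in\mathbb R^3,\ t\in\mathbb R. \tag{1}
$$
It is *nondegenerate* if $\ker dV_x=\mathbb R\,V(x)$ for every $x$. The induced plane field is
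$$
\xi=V^\perp=\ker\alpha,\qquad \alpha=\langle V,dx\rangle .
$$
It is a *contact structure* if $d\alpha|_\xi$ vanishes nowhere. An *overtwisted disc* is an embedded closed disc $D$ such that $\partial D$ is tangent to $\xi$ and $D$ is transverse to $\xi$ along $\partial D$. A contact structure with no such disc is *tight*.

**Theorem 1** (Harrison [8, Theorem 1]). *The plane field induced by a smooth nondegenerate line fibration of $\mathbb R^3$ is a tight contact structure.*

### Previous proofs

Harrison [8] obtains the contact condition from Salvai's classification of nondegenerate fibrations [10]. For tightness, he uses the fact that such fibrations have no parallel fibres to exclude closed Legendrian curves on round spheres. He then applies a criterion of Etnyre, Komendarczyk and Massot [5, Proposition 5.3], which rests on Giroux's theory of convex surfaces [7].

Becker and Geiges [2] extended tightness to all line fibrations that induce a contact structure. Harrison [9] showed that these are exactly the fibrations for which $dV$ vanishes nowhere. Both papers rely on [8] for tightness in the nondegenerate case.

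The simplest earlier proof I know is Becker's [1]. He proves the contact condition by a short argument with Jacobi fields. He deduces tightness from a separate, more general theorem of the same paper: a contact form on a 3-manifold whose Reeb flow is free and proper defines a universally tight contact structure.

### What is new

The new part of this paper is the proof of tightness. The general tightness criteria used in [8] and [1] are replaced by one pointwise identity, formula (5) below, for the explicit vector field
$$
X=hV+\frac{V\times\nabla h}{\langle V,\operatorname{curl}V\rangle},\qquad h(x)=\langle x,V(x)\rangle .
$$
The identity shows that a single sign condition on a $2\times2$ matrix gives both the contact property and tightness. The proof uses no space of fibres, global cross-section, skewness, characteristic foliations or convex surface theory.

Two ingredients are borrowed. Step 1 is Becker's Jacobi field argument in Euclidean form, and the eigenvalue statement in it is due to Harrison [8, 9]. The principle in Step 3, that a contact vector field transverse to concentric spheres yields tightness, is standard. It appears in the proof of [5, Proposition 5.3], where the field is obtained from convex surface theory. Both steps are proved in full here.

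### Results used

Beyond calculus, we use only the following two classical theorems.

* **Darboux's theorem** [6, Theorem 2.5.1]. Every point of a contact 3-manifold has a neighbourhood contactomorphic to an open subset of $(\mathbb R^3,\xi_{\rm st})$, where $\xi_{\rm st}=\ker(dx_3+x_1\,dx_2)$.
* **Bennequin's theorem** [3]. The structure $\xi_{\rm st}$ is tight.

Together they say that every contact structure, including an overtwisted one, is tight on sufficiently small balls. This local fact is also used in Harrison's proof, through [5].

Any proof of Theorem 1 must use or reprove Bennequin's theorem. Indeed, the contactomorphisms $(x_1,x_2,x_3)\mapsto(sx_1,sx_2,s^2x_3)$ would shrink an overtwisted disc for $\xi_{\rm st}$ into any Darboux chart, and then no contact structure would be tight.

## 2. Proof of Theorem 1

Write $A=dV_x$. Differentiating $|V|^2=1$ shows that $A$ takes values in $\xi_x$, and differentiating (1) in $t$ gives $AV=0$. Since
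$$
d\alpha(u,w)=\langle Au,w\rangle-\langle u,Aw\rangle, \tag{2}
$$
it follows that $\iota_Vd\alpha=0$.

**Step 1: $\xi$ is contact.** By (1), the map $x\mapsto x+tV(x)$ has the smooth inverse $x\mapsto x-tV(x)$. Its derivative $I+tA$ is therefore invertible for every real $t$, so $A$ has no nonzero real eigenvalue. By nondegeneracy, $A|_{\xi_x}$ has no real eigenvalue at all.

Let $e_1,e_2$ be any orthonormal basis of $\xi_x$, and write
$$
A|_{\xi_x}=\begin{pmatrix}p&b\\ c&q\end{pmatrix},\qquad b=\langle e_1,Ae_2\rangle,\quad c=\langle e_2,Ae_1\rangle .
$$
The discriminant $(p-q)^2+4bc$ of the characteristic polynomial is negative, so
$$
bc<0. \tag{3}
$$
By (2), $d\alpha(e_1,e_2)=c-b\neq0$. Thus $\xi$ is a contact structure.

**Step 2: an outward contact vector field.** Let $h(x)=\langle x,V(x)\rangle$, so that
$$
dh(w)=\alpha(w)+\langle x,Aw\rangle .
$$
Since $d\alpha|_\xi$ is nondegenerate, there is a unique smooth vector field $Y$ tangent to $\xi$ such that
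$$
d\alpha(Y,w)=-\langle x,Aw\rangle \tag{4}
$$
for all $w\in\xi_x$. Both sides vanish for $w=V$, so (4) holds for all $w\in\mathbb R^3$. Put $X=hV+Y$. Cartan's formula gives
$$
\mathcal L_X\alpha=dh+\iota_Yd\alpha=\alpha,
$$
so the flow of $X$ preserves $\xi$.

Given $x$, choose the orthonormal basis of $\xi_x$ so that $x=hV+re_1$ for some $r\ge0$. Taking $w=e_2$ in (4) gives $(c-b)\langle Y,e_1\rangle=-rb$. Hence
$$
\boxed{\ \langle X,x\rangle=h^2+\frac{b}{b-c}\,r^2.\ } \tag{5}
$$
By (3), the coefficient $b/(b-c)$ is positive. Since $h^2+r^2=|x|^2$, we have $\langle X,x\rangle>0$ for every $x\neq0$.

**Step 3: shrinking.** By the theorems of Darboux and Bennequin, $\xi$ is tight on some ball $B=\{|x|<\varepsilon\}$. Suppose $D$ is an overtwisted disc, and choose $R>\varepsilon$ with $D\subset\{|x|<R\}$. On the compact shell $K=\{\varepsilon\le|x|\le R\}$ we have $\langle X,x\rangle\ge m$ for some $m>0$.

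Let $\varphi_t$ be the flow of $-X$. While an orbit is in $K$, it satisfies
$$
\frac{d}{dt}|x|^2=-2\langle X,x\rangle\le-2m .
$$
So orbits starting in $\{|x|<R\}$ stay in that ball and exist for all $t\ge0$. They reach $B$ by time $T=R^2/(2m)$ and cannot leave it. Thus $\varphi_T$ embeds $\{|x|<R\}$ into $B$, preserving $\xi$. Then $\varphi_T(D)$ is an overtwisted disc in $B$, a contradiction. $\qquad\blacksquare$

**Remark.** Put $\tau=\langle V,\operatorname{curl}V\rangle$. Then $d\alpha(u,w)=\tau\langle V\times u,w\rangle$, and (4) reads $\tau\,V\times Y=V-\nabla h$. Hence $Y=\tau^{-1}V\times\nabla h$, which gives the formula for $X$ in the introduction.

## 3. Supplement: degenerate fibrations

This section is not needed for Theorem 1. It shows that a small perturbation of $X$ also proves the following more general result, which contains [8, Theorem 2]. Unlike the proofs in [2, 9], the argument does not split into cases according to the existence of parallel fibres.

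**Theorem 2** (Harrison [8, 9], Becker–Geiges [2]). *The plane field induced by a smooth line fibration of $\mathbb R^3$ is a contact structure if and only if $dV$ vanishes nowhere. In that case it is tight.*

*Proof.* As in Step 1, $A$ has no nonzero real eigenvalue. So the eigenvalues of $A|_{\xi_x}$ are either nonreal or both zero. The discriminant is therefore nonpositive, and $bc\le0$.

By (2), $d\alpha$ vanishes on $\xi_x$ exactly when $A|_{\xi_x}$ is symmetric. A symmetric map with no nonzero real eigenvalue is zero, so this happens exactly when $A=0$. This proves the first assertion.

Now assume that $dV$ vanishes nowhere. The construction of $X$ and formula (5) are unchanged, and they give
$$
g:=\langle X,x\rangle\ge0 .
$$
We will perturb $X$ to point outward also along $N=\{x\ne0: g(x)=0\}$. Let $\zeta(x)=V(x)\times x$. This field is tangent to the spheres about the origin, so it has a complete flow $\psi_t$.

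*No orbit of $\zeta$ stays in $N$ for $0\le t\le2\pi$.* At a point of $N$, formula (5) gives $h=0$ and $b=0$. Taking $e_2=V\times e_1$, we have $x=re_1$ and $\zeta=re_2$. Since $b=0$, the vector $e_2$ is an eigenvector of $A$, and so $A\zeta=0$.

Along an orbit segment in $N$, the field $V$ is therefore a constant $V_0$ orthogonal to $x$, and $\dot x=V_0\times x$. A segment of duration $2\pi$ is a full circle in $V_0^\perp$, and the fibres through it form a circular cylinder. A fibre through a point inside the cylinder cannot meet the cylinder, so it is parallel to $V_0$. Thus $dV=0$ inside the cylinder, a contradiction. (Similar cylinder arguments appear in [8, Example 2] and [2].)

*The perturbation.* We use a standard averaging construction of an escape function (compare [4, §6.4]). Set
$$
f=\int_0^{2\pi}(2\pi-t)\,g\circ\psi_t\,dt .
$$
Integration by parts gives
$$
df(\zeta)=-2\pi g+\int_0^{2\pi}g\circ\psi_t\,dt,
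$$
which is positive on $N$ by the claim just proved.

Define $Z$ tangent to $\xi$ by $d\alpha(Z,w)=-df(w)$ for $w\in\xi$, and put $W=fV+Z$. Then $\mathcal L_W\alpha=df+\iota_Zd\alpha$ vanishes on $\xi$. Hence the flow of $X+\delta W$ preserves $\xi$ for every constant $\delta$. On $N$ we have
$$
\tau\,\langle W,x\rangle=\tau\,r\langle Z,e_1\rangle=d\alpha(Z,\zeta)=-df(\zeta)<0 .
$$
The function $\tau$ vanishes nowhere, so it has constant sign. Replacing $W$ by $-W$ if necessary, we may assume $\langle W,x\rangle>0$ on $N$.

Let $K=\{\varepsilon\le|x|\le R\}$ be any shell with $\varepsilon>0$. The set $K'=\{x\in K:\langle W,x\rangle\le0\}$ is compact and disjoint from $N$, so $g$ has a positive lower bound on it. For small $\delta>0$ we therefore have
$$
\langle X+\delta W,x\rangle=g+\delta\langle W,x\rangle>0
$$
on $K'$. The same inequality holds on $K\setminus K'$ because $g\ge0$.

Step 3 used only that the vector field preserves $\xi$ and points strictly outward on $K$. It applies to $X+\delta W$ and shows that $\xi$ is tight. $\qquad\blacksquare$
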